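\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\Tr{\operatorname{Tr}}
\def\dv{\operatorname{div}}
\def\Q{\mathcal{Q}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\G{\mathcal{G}}
\def\p{\mathsf{p}}
\allowdisplaybreaks

\begin{document}

\title[Time-Symmetric Fill-ins]{Time-Symmetric Fill-ins from the Dominant Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in dimensions $3\le n\le7$, a compact initial data set with untrapped boundary satisfying the dominant energy condition can be replaced by a Riemannian manifold of positive scalar curvature, possibly with minimal inner boundary. The boundary metric is unchanged, and the mean curvature may be any positive function below the length of the spacetime mean curvature vector. There are versions for every cosmological constant and, with a shield in place of the inner boundary, for every dimension. As a consequence, the spacetime and Riemannian fill-in problems for time-symmetric Bartnik data have the same threshold.
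\end{abstract}

\maketitle

\section{Introduction}

An \emph{initial data set} $(\Omega^n,g,k)$, $n\geq3$, is a Riemannian manifold together with a symmetric $2$-tensor. Its energy and momentum densities are
\begin{equation}
\mu=\tfrac12\left(R_g+(\Tr_gk)^2-|k|^2\right),\qquad J=\dv\left(k-(\Tr_gk)g\right),
\end{equation}
and the \emph{dominant energy condition} (DEC) is $\mu\ge|J|$. A closed hypersurface $\Sigma$ with unit normal $\nu$ inherits \emph{Bartnik data} $(\gamma,\vec H,\beta)$. Here $\gamma$ is the induced metric, $\beta=k(\nu,\cdot)$ is the normal connection, and the mean curvature vector $\vec H$ is determined by $H=\dv_\Sigma\nu$ and $P=\Tr_\gamma k$. If both null expansions $\theta_\pm=H\pm P$ are positive, then $\Sigma$ is \emph{untrapped} and $|\vec H|=\sqrt{H^2-P^2}$. The fill-in problem asks which Bartnik data bound a compact initial data set satisfying the DEC.

When $k=0$ this is the problem of filling in a pair $(\gamma,H)$ with nonnegative scalar curvature. The basic obstruction is due to Shi-Tam \cite{ShiTam}. Jauregui \cite{Jauregui} studied the threshold value of $\lambda$ beyond which $(\gamma,\lambda H)$ has no fill-in, and related it to Bray's inner mass \cite{Bray}. Mantoulidis-Miao \cite{MM} maximized total mean curvature over fill-ins. Questions of Gromov \cite{Gromov} led to further bounds by Shi-Wang-Wei \cite{SWW}, Miao \cite{Miao21}, B\"ar \cite{Baer}, and Frenck-Hanke-Hirsch \cite{FHH}.

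For general $k$, such obstructions have been recovered one at a time. Liu-Yau \cite{LY} used the Jang equation of Schoen-Yau \cite{SY} to produce a scalar-flat fill-in whose mean curvature dominates $|\vec H|$, but only after integration over $\Sigma$. Further nonexistence results are due to Tsang \cite{Tsang}, Raulot \cite{Raulot22,Raulot26}, and Chow \cite{Chow}, and to Kazaras-Khuri-Lin \cite{KKL} as a consequence of their positive mass theorem for creased initial data. Ellithy-Kakkat-McCormick \cite{EKM} recently constructed DEC fill-ins and used them to estimate a spacetime inner mass. These works leave open whether the freedom to choose $k$ enlarges the class of boundary data that can be filled in. It would not if $\Sigma$ always spanned a maximal slice in a spacetime satisfying the DEC, since such a slice has $R\ge0$ and $H\geq|\vec H|$. That slice need not exist. We show that its consequences hold nevertheless.

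\begin{definition}
A compact connected initial data set with $\partial\Omega=\Sigma\sqcup\Gamma$ and $\Sigma\neq\emptyset$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(\roman*), topsep=3pt, itemsep=0ex]
\item $\Sigma$ is untrapped with respect to the outward normal.
\item Each component of the possibly empty set $\Gamma$ satisfies $\theta_+\le0$, or satisfies $\theta_-\le0$, with respect to the normal pointing into $\Omega$.
\end{enumerate}
It is \emph{strictly admissible} if the inequalities in (ii) are strict.
\end{definition}

Our main result is the following. All data are smooth, and no spin or orientability assumption is made.

\begin{theorem}\label{t:main}
Let $(\Omega^n,g,k)$ be strictly admissible with $3\le n\le7$, and suppose that $\mu-|J|>\sigma$ for some $\sigma\in C^\infty(\Omega)$. For every $h\in C^\infty(\Sigma)$ with $0<h<|\vec H|$, there is a compact domain $\Omega'\subset\Omega\setminus\Gamma$ with $\partial\Omega'=\Sigma\sqcup\Gamma'$ and a smooth metric $\hat g$ on $\Omega'$ such that:
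\begin{enumerate}[label=(\roman*), topsep=3pt, itemsep=0ex]
\item $R_{\hat g}>2\sigma$ and $\hat g\ge g$,
\item $\hat g$ induces the metric $\gamma$ and the mean curvature $h$ on $\Sigma$,
\item the possibly empty hypersurface $\Gamma'$ is minimal.
\end{enumerate}
\end{theorem}

The horizon $\Gamma'$ cannot be omitted even when $\Gamma=\emptyset$. Indeed, asymptotically flat initial data exist on a punctured torus \cite{IMP}, while a torus with a ball removed has no mean convex metric of positive scalar curvature. The dimension restriction is used only for the regularity of area minimizers. In all dimensions we obtain an arbitrarily long shield, in the spirit of \cite{LLU}.

\begin{theorem}\label{t:shield}
Let $n\ge3$ be arbitrary, and assume the other hypotheses of Theorem \ref{t:main}. For every $\ell>0$ there is a smooth metric $\hat g\geq g$ on $\Omega$ satisfying (ii), such that the $\ell$-neighborhood of $\Sigma$ in $(\Omega,\hat g)$ is disjoint from $\Gamma$ and has $R_{\hat g}>2\sigma$.
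\end{theorem}

\vspace{12pt}
\noindent{\bf Fill-ins and the inner mass.} Let $(\gamma,\vec H,\beta)$ be untrapped Bartnik data on a connected $\Sigma$. A \emph{DEC fill-in} is an admissible initial data set satisfying the DEC which induces these data up to a boost of the normal bundle. As in \cite{EKM}, the data may also be matched across a DEC-crease in the sense of \cite{KKL}; the fill-in then has a mean curvature vector of length at least $|\vec H|$. A \emph{Riemannian fill-in} of $(\gamma,h)$ has these boundary data, $R\geq0$, and minimal $\Gamma$. For a fill-in with $\Gamma\ne\emptyset$, let $\mathcal A$ be the infimal area of hypersurfaces separating $\Sigma$ from $\Gamma$, and let $\omega_{n-1}$ be the area of the unit sphere. The \emph{inner masses} $m_{\rm DEC}$ and $m_{\rm Riem}$ are the suprema of $\frac12(\mathcal A/\omega_{n-1})^{\frac{n-2}{n-1}}$ over the two classes.

\begin{corollary}\label{c:fill}
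Let $3\le n\le7$.
\begin{enumerate}[label=(\roman*), topsep=3pt, itemsep=0ex]
\item If $(\gamma,\vec H,\beta)$ has a DEC fill-in and $0<h<|\vec H|$, then $(\gamma,h)$ has a Riemannian fill-in, and $m_{\rm DEC}(\gamma,\vec H,\beta)\le m_{\rm Riem}(\gamma,h)$.
\item Suppose that the data are time-symmetric, that is, $P=0$ and $\beta=0$ in some frame. Then
\[
\sup\{\lambda: (\gamma,\lambda\vec H,\beta)\text{ has a DEC fill-in}\}=\sup\{\lambda:(\gamma,\lambda|\vec H|)\text{ has a Riemannian fill-in}\},
\]
and $m_{\rm DEC}(\gamma,\lambda\vec H,\beta)=m_{\rm Riem}(\gamma,\lambda|\vec H|)$ for all but countably many $\lambda>0$.
\end{enumerate}
\end{corollary}

Thus every obstruction to Riemannian fill-ins that is stable under a small decrease of $H$ is an obstruction to DEC fill-ins, with $|\vec H|$ in place of $H$. We make no claim at the threshold itself, about the converse of (i) when $\beta\neq0$, or about Bartnik's outer mass.

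\vspace{12pt}
\noindent{\bf The cosmological constant.} The classical Jang reduction ends with an uncontrolled conformal change, which destroys a positive lower bound on scalar curvature. Theorem \ref{t:main} retains such a bound. Normalize the cosmological constant to be $n(n-1)/2$, and for $0<r<1$ let $H_r=(n-1)\sqrt{r^{-2}-1}$. A round sphere of radius $r$ with $|\vec H|>H_r$ has negative Schwarzschild-de Sitter mass. Let $r_{\rm DEC}\in[0,1]$ be the largest number such that no sphere of this kind with $r<r_{\rm DEC}$ is the boundary $\Sigma$ of admissible data with $\mu-|J|\ge n(n-1)/2$. Define $r_{\rm Riem}$ in the same way using only data with $k=0$ and minimal $\Gamma$.

\begin{corollary}\label{c:dS}
If $3\le n\le 7$, then $r_{\rm DEC}=r_{\rm Riem}$.
\end{corollary}

The range of validity of the positive mass inequality for bodies in de Sitter space is therefore decided by the Min-Oo problem for spherical caps, which has a negative answer for the hemisphere \cite{BMN}. There is also a purely Riemannian consequence, obtained from Theorem \ref{t:main} by taking $k=\frac{u}{n-1}g$.

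\begin{corollary}
Let $(\Omega^n,g)$ be compact and connected with boundary $\Sigma\neq\emptyset$, where $3\le n\le7$. Suppose that a smooth function $u$ satisfies $R_g+\frac{n}{n-1}u^2-2|\nabla u|>2\sigma$ on $\Omega$ and $H>|u|$ on $\Sigma$. Then the conclusion of Theorem \ref{t:main} holds whenever $0<h<\sqrt{H^2-u^2}$.
\end{corollary}

For example, a fill-in with $R>-n(n-1)$ and $H>n-1$ gives one with $R>0$ and any positive mean curvature less than $\sqrt{H^2-(n-1)^2}$.

\vspace{12pt}
\noindent{\bf Relation to the Penrose inequality.} We deform $g$ to a warped graph metric $g+e^{2\psi}df^2$, as proposed by Bray-Khuri \cite{BK}, and couple $\psi$ to a conformal factor through a small parameter $a$. This coupling comes from OpenAI's preprints on the spacetime Penrose inequality \cite{OAI1,OAI2}. We adapt from there the form of the system, including the degenerate trace and the unknown $Z$, as well as the penalization that bounds $\psi$ from below, the use of a Sobolev inequality on the graph, and the location of a minimizing boundary by density estimates. No result of those preprints is assumed here.

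The Penrose inequality requires a lower bound for the conformal factor and an upper bound for one number, the mass. A fill-in requires pointwise control of both the metric and the mean curvature of $\Sigma$, and a single conformal factor cannot in general be given both Dirichlet and Neumann data. The main new step is a second divergence identity, Proposition \ref{p:second}. It yields the upper bound $\psi\le K\log(1/a)$, and then a spectral scalar curvature inequality whose gradient coefficient tends to zero with $a$. With such an inequality the conformal factor can be chosen uniformly close to $1$ in a fixed collar, where it can be removed.

\vspace{12pt}
\noindent{\bf Organization.} Section 2 introduces the graphs and the elliptic system. Section 3 contains the pointwise calculations. Solutions are constructed in Section 4, using a regularity estimate that is proved in Section 5. The theorems and corollaries are proved in Section 6.

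\section{Warped Graphs and the Deformation System}

In Sections 2--5, $(M^n,g,k)$ is a compact initial data set with boundary and outward normal $\nu$. No energy condition is assumed. Let $0<a\le1$.

\subsection{Warped graphs}
Given functions $f$ and $\psi$, set $\varphi=e^\psi$ and
\begin{equation}
\bar g=g+\varphi^2df^2,\quad D=\sqrt{1+\varphi^2|\nabla f|^2},\quad v=\frac{\varphi\nabla f}{D},\quad w=|v|,\quad N=\varphi D.
\end{equation}
Barred operators, and the norms of barred gradients, refer to $\bar g$. All other operations refer to $g$. We have $d\bar V=D\,dV$, $\bar g^{-1}=g^{-1}-v\otimes v$, and $1-w^2=D^{-2}$. At a point, let $e$ be a unit vector with $v=we$, and let $\perp$ denote components orthogonal to $e$. The tensor
\begin{equation}
A=g^{-1}-\frac{1+a}{a+w^2}\,v\otimes v\quad\text{has eigenvalue}\quad\chi=\frac{aD^{-2}}{a+w^2}\quad\text{on }e,
\end{equation}
and is the identity on $e^\perp$. Hence $\frac a2\bar g^{-1}\le A\le\bar g^{-1}$. We write $\Tr_A$ and $|\cdot|_A$ for contraction with $A$. Define
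\begin{equation}
B=\frac\varphi D\nabla^2f-k,\qquad S=B+d\psi\otimes v+v\otimes d\psi,\qquad Z=\log D+a\psi.
\end{equation}
Differentiating $D$ gives
\begin{equation}\label{e:dD}
\nabla\log D-k(v)=B(v)+w^2\nabla\psi,
\end{equation}
so the vector field $X=A(\nabla Z-k(v))$ splits as
\begin{equation}
X=X_0+X_1,\qquad X_0=AB(v),\qquad X_1=(a+w^2)A\nabla\psi.
\end{equation}
Finally, set
\begin{equation}
\Q=|S|^2-(\Tr S-\Tr_AB)^2+2a|\bar\nabla\psi|^2,\qquad \E=(a+w^2)|\nabla\psi|_A^2,\qquad \T=a\langle v,\nabla f\rangle\ge0 .
\end{equation}

\subsection{The scalar curvature identity}
For a symmetric tensor $T$ write $\pi_T=T-(\Tr T)g$. If $\Tr_AB=af$, then $\chi B_{ee}=af-\Tr B_\perp$, and therefore
\begin{equation}\label{e:X0}
X_0=\pi_B(v)+afv.
\end{equation}
The next formula is a version of the generalized Schoen-Yau identity of \cite{BK}.

\begin{proposition}\label{p:identity}
If $\Tr_AB=af$, then
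\begin{equation}\label{e:identity}
\bar R-2a\bar\Delta\psi=2(\mu-J(v))+\Q+2\T+a^2f^2+2af\Tr k-2N^{-1}\dv(NX).
\end{equation}
\end{proposition}

\begin{proof}
In the static spacetime $-\varphi^2dt^2+\bar g$, the graph $t=f$ has induced metric $g$. Along it $\partial_t=N(\mathbf n-v)$, where $\mathbf n$ is the future unit normal. Its second fundamental form is thus $k'=N^{-1}\operatorname{sym}\nabla(Nv)=S+k$. Let $\mu',J'$ be the densities of $(g,k')$. Evaluating the Einstein tensor on $(\partial_t,\mathbf n)$ using the graph, and again using the static slices, gives $\bar R=2(\mu'-J'(v))$. Now
\[
2\mu'-2\mu=\langle\pi_k,k\rangle-\langle\pi_{k'},k'\rangle,\qquad (J'-J)(v)=N^{-1}\dv(N\pi_S(v))-\langle\pi_S,k'\rangle,
\]
and so
\[
\bar R=2(\mu-J(v))+|S|^2-(\Tr S)^2-2N^{-1}\dv(N\pi_S(v)).
\]
We have $\pi_S(v)=\pi_B(v)+w^2\nabla_\perp\psi$ and $X_1=w^2\nabla_\perp\psi+a\bar\nabla\psi$. By \eqref{e:X0} it follows that $\pi_S(v)=X-afv-a\bar\nabla\psi$. To finish, substitute
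\[
N^{-1}\dv(N\bar\nabla\psi)=\bar\Delta\psi+|\bar\nabla\psi|^2,\qquad N^{-1}\dv(Nafv)=\T+af(\Tr S+\Tr k).\qedhere
\]
\end{proof}

\vspace{12pt}
\noindent{\bf The system.} Let $\p:\mathbb R\to[0,1]$ be smooth, with $\p=1$ on $(-\infty,0]$, $\p'<0$ on $(0,1)$, and $\p=0$ on $[1,\infty)$. Put $\vartheta=\frac1{10n}$. Given $\delta\in(0,1)$ and a locally constant function $F_0$ on $\partial M$, we study
\begin{equation}\label{e:system}
\begin{cases}
\Tr_AB=af&\text{in }M,\\
N^{-1}\dv(NX)=\vartheta(\Q+\T)+\delta-a^{-2}\p(\psi)&\text{in }M,\\
af=F_0,\qquad \langle X,\nu\rangle=-\delta+a^{-2}\p(\psi)&\text{on }\partial M.
\end{cases}
\end{equation}
For fixed $\nabla f$, the map $\psi\mapsto Z$ is a diffeomorphism of $\mathbb R$ with derivative $a+w^2$. Thus $\psi$, $N$, $v$, and $A$ are smooth functions of $(\nabla f,Z)$. We regard \eqref{e:system} as a system for $(f,Z)$, and note that its first equation contains no derivatives of $Z$.

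\section{Pointwise Calculations}

Write $m=B_{ee}+w\psi_e$, so that the vector in \eqref{e:dD} has components $wm$ and $wS_{e\perp}$.

\begin{lemma}\label{l:Q}
For all $f$ and $\psi$,
\begin{gather}
\Q\ge|B_\perp|^2+2|S_{e\perp}|^2+\chi m^2+a|\nabla\psi|_A^2,\qquad \chi^2B_{ee}^2\le\Q,\label{e:Q1}\\
a^2|\bar\nabla\psi|^2\le a\E\le(1+a)\Q,\qquad |\nabla\log D-k(v)|_A^2\le w^2\Q.\label{e:Q2}
\end{gather}
Where $\nabla\psi=0$, we also have $\Q\le2(|B_\perp|^2+|S_{e\perp}|^2+\chi m^2)$.
\end{lemma}

\begin{proof}
We have $S_\perp=B_\perp$, $S_{ee}=B_{ee}+2w\psi_e$, and $\Tr S-\Tr_AB=S_{ee}-\chi B_{ee}$. Using $aD^{-2}=\chi(a+w^2)$, we find
\[
\Q=|B_\perp|^2+2|S_{e\perp}|^2+2a|\nabla_\perp\psi|^2+\chi\left(2m^2+2a\psi_e^2-\chi B_{ee}^2\right).
\]
If $w\ne0$, the Cauchy-Schwarz inequality gives
\[
\chi B_{ee}^2=\chi(m-w\psi_e)^2\le m^2+\frac{\chi w^2}{1-\chi}\psi_e^2\le m^2+a\psi_e^2,
\]
because $\chi w^2/(1-\chi)=aD^{-2}/(1+a)$. The resulting inequality is trivial if $w=0$. All of the assertions follow.
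\end{proof}

\subsection{A second divergence identity}
The following result converts \eqref{e:system} into an equation for $\psi$ in divergence form.

\begin{proposition}\label{p:second}
Suppose that $\Tr_AB=af$. Then
\begin{equation}\label{e:second}
N^{-1}\dv(NX)-D^{-1}\dv(DX_1)=\T+\G+O\big(a^{-1/2}(1+\Q)^{1/2}\big),
\end{equation}
where $|\G|\le C(\Q+\sqrt{\Q\E})$, and $\G\ge\Q/2$ wherever $\nabla\psi=0$. The constants depend only on $n$ and on bounds for $\operatorname{Ric}_g$, $k$, $\nabla k$, and $af$.
\end{proposition}

\begin{proof}
The left side equals $\dv X_0+\langle X_0,\nabla\log D\rangle+\langle X,\nabla\psi\rangle$. Let $\approx$ denote equality up to the error allowed in \eqref{e:second}. From $\nabla_iv_j=(B+k)_{ij}+\psi_iv_j-(\log D)_iv_j$ we obtain
\[
\nabla_\perp v_\perp=(B+k)_\perp,\quad \nabla_ev_\perp=(B+k)_{e\perp},\quad \nabla_\perp v_e=\frac{(S+k)_{e\perp}}{D^2},\quad \nabla_ev_e=\frac{m+k_{ee}}{D^2}.
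\]
Since $B_{e\perp}=S_{e\perp}-w\nabla_\perp\psi$ and $\chi\ge aD^{-2}/2$, Lemma \ref{l:Q} shows that $|\nabla v|\approx0$ and $|X_0|\approx0$. The same formula for $\nabla v$ gives $\pi_{B+k}(v)=\nabla_vv-(\dv v)v$. Hence by \eqref{e:X0},
\[
\dv X_0=\nabla_iv^j\nabla_jv^i-(\dv v)^2+\operatorname{Ric}(v,v)-\dv(\pi_k(v))+af\dv v+\T.
\]
Insert the components of $\nabla v$, and use $\Tr B_\perp=af-\chi B_{ee}$, to get
\[
\dv X_0\approx|B_\perp|^2-\chi^2B_{ee}^2+2D^{-2}\left(\langle B_{e\perp},S_{e\perp}\rangle+\chi mB_{ee}\right)+\T.
\]
By \eqref{e:dD}, $\langle X_0,\nabla\log D\rangle\approx w^2(\langle B_{e\perp},S_{e\perp}\rangle+\chi mB_{ee})$. Thus \eqref{e:second} holds with
\[
\G=|B_\perp|^2-\chi^2B_{ee}^2+(1+D^{-2})\left(\langle B_{e\perp},S_{e\perp}\rangle+\chi mB_{ee}\right)+\langle X,\nabla\psi\rangle.
\]
Both $w|\nabla_\perp\psi|$ and $\sqrt\chi\, w|\psi_e|$ are at most $\sqrt\E$. Moreover $|\langle X,\nabla\psi\rangle|\le w\sqrt\Q\,|\nabla\psi|_A+a|\nabla\psi|_A^2\le\sqrt{\Q\E}+\Q$. This proves the bound for $|\G|$. If $\nabla\psi=0$, then $S=B$ and $m=B_{ee}$. As $\chi\le D^{-2}$, it follows that $\G\ge|B_\perp|^2+|S_{e\perp}|^2+\chi m^2\ge\Q/2$.
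\end{proof}

\subsection{Boundary term computation}

\begin{proposition}\label{p:boundary}
Suppose that $\Tr_AB=af$ and that $f$ is locally constant on $\partial M$. Then $\bar g$ and $g$ induce the same metric on $\partial M$. With $v_\nu=\langle v,\nu\rangle$, we have
\begin{gather}
\langle X_0,\nu\rangle=v_\nu(P+af-v_\nu H),\qquad\langle X_1,\nu\rangle=aD^{-2}\partial_\nu\psi,\label{e:flux}\\
\bar H+a\partial_{\bar\nu}\psi=D\left(H-v_\nu(P+af)+\langle X,\nu\rangle\right).\label{e:barH}
\end{gather}
\end{proposition}

\begin{proof}
We may take $e=\pm\nu$. Then $\Tr B_\perp=v_\nu H-P$, and \eqref{e:flux} follows from \eqref{e:X0} and the definition of $X_1$. Since $df$ vanishes on $T\partial M$, we have $\bar\nu=\nu/D$ and $\bar H=H/D$. Combining these facts with $D^{-2}+v_\nu^2=1$ gives \eqref{e:barH}.
\end{proof}

\section{Existence of Solutions to the Boundary Value Problem}

From now on $C$ and $K$ denote positive constants which may change from line to line and are independent of $a$. The parameter $a$ is always taken sufficiently small.

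\begin{theorem}\label{t:exist}
Suppose that $H>|P|+|F_0|$ on $\partial M$. For all small $a$, the system \eqref{e:system} has a smooth solution. It satisfies
\begin{equation}\label{e:bounds}
|af|\le C,\qquad\varphi\ge1,\qquad N\le a^{-K},\qquad\int_M(\Q+\T)\,d\bar V\le a^{-K},
\end{equation}
and for all $\zeta\in C^\infty(M)$,
\begin{equation}\label{e:cacc}
\int_Ma^2|\bar\nabla\psi|^2\zeta^2d\bar V\le a^{2/5}\left(\int_M\left(|\bar\nabla\zeta|^2+(1+\Q)\zeta^2\right)d\bar V+\int_{\partial M}D\zeta^2dA\right).
\end{equation}
\end{theorem}

We first estimate an arbitrary smooth solution. The estimates are uniform when $(k,F_0)$ is replaced by $(\lambda k,\lambda F_0)$ with $0\le\lambda\le1$.

\begin{lemma}\label{l:floor}
We have $|af|\le C$ and $\psi>0$.
\end{lemma}

\begin{proof}
At an interior extremum of $f$ the first equation reads $\varphi\Delta f-\Tr k=af$, which bounds $af$. Suppose that $\min\psi\le0$. If the minimum is attained on $\partial M$, then \eqref{e:flux} gives $a^{-2}-\delta\le C$ there. If it is attained in the interior, then $\dv(DX_1)\ge0$ there, and Proposition \ref{p:second} gives
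\[
\vartheta(\Q+\T)+\delta-a^{-2}\ge\T+\tfrac12\Q-Ca^{-1/2}(1+\Q)^{1/2},
\]
so that $a^{-2}\le C/a$. Both conclusions are false for small $a$.
\end{proof}

\begin{lemma}\label{l:barrier}
Let $\Theta$ be a fixed smooth function without critical points on a compact subset of $M$, and let $\theta[\Theta]$ be the expansion $\theta_+$ of its level sets with respect to $-\nabla\Theta/|\nabla\Theta|$. At an interior local maximum of $af-\Theta$ we have $af\le-\theta[\Theta]+Ca^2$. At an interior local minimum we have $af\ge-\theta[\Theta]-Ca^2$. Moreover, $|\nabla f|\le C/a$ on $\partial M$.
\end{lemma}

\begin{proof}
At such a point $D\ge|\nabla\Theta|/a$, since $\varphi\ge1$. Hence $\chi$ and $1-w$ are $O(a^2)$. At a maximum, $B\le w|\nabla\Theta|^{-1}\nabla^2\Theta-k$, and taking $\Tr_A$ gives the first inequality. The second is proved in the same way.

Let $s$ be the distance to $\partial M$. Fix a thin collar whose leaves satisfy $H>|P|+|F_0|$, and take $\Lambda$ so large that $|af-F_0|<\Lambda s$ on its inner edge. A positive maximum of $af-F_0-\Lambda s$ in the collar would satisfy $F_0<af\le-H-P+Ca^2$, which is impossible. Likewise $af\ge F_0-\Lambda s$. This gives the gradient bound.
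\end{proof}

We use the Michael-Simon inequality \cite{MS} in the following form, see also \cite{Brendle}. If $W^n$ is a compact submanifold of Euclidean space with mean curvature vector $\mathbf H$, and $n^*=\frac n{n-1}$, then for $\zeta\geq0$,
\[
\|\zeta\|_{L^{n^*}(W)}\le C\int_W(|\nabla\zeta|+|\mathbf H|\zeta)+C\int_{\partial W}\zeta ,
\]
where $C$ depends only on the dimensions.

\begin{lemma}\label{l:sob}
For all smooth $\zeta\ge0$,
\[
\|\zeta\|_{L^{n^*}(\bar g)}\le a^{-K}\left(\int_M\left(|\bar\nabla\zeta|+(1+\Q)\zeta\right)d\bar V+\int_{\partial M}\zeta\,dA\right).
\]
\end{lemma}

\begin{proof}
Embed $(M,g)$ isometrically in Euclidean space. For $j\in\mathbb Z$ consider the graph of $\exp(j)f$ in $M\times\mathbb R$. Over the set $\{|\psi-j|\le1\}$ its metric is uniformly equivalent to $\bar g$. By \eqref{e:Q1}, its Euclidean mean curvature there is at most
\[
C(1+|B_\perp|+D^{-2}|B_{ee}|)\le Ca^{-1}(1+\Q)^{1/2}.
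\]
Choose a partition of unity $\{\xi(\cdot-j)\}$ on $\mathbb R$ with $\xi$ supported in $(-1,1)$. Apply the Michael-Simon inequality to $\xi(\psi-j)\zeta$ on the $j$th graph and sum over $j$. The derivatives of the cutoffs are controlled by \eqref{e:Q2}.
\end{proof}

\begin{proposition}\label{p:upper}
Every smooth solution satisfies \eqref{e:bounds}.
\end{proposition}

\begin{proof}
Integrating the second equation of \eqref{e:system} gives
\[
\int_MN\left(\vartheta(\Q+\T)+\delta\right)dV+\delta\int_{\partial M}N\,dA=a^{-2}\int_MN\p\,dV+a^{-2}\int_{\partial M}N\p\,dA.
\]
On the support of $\p(\psi)$ we have $N\le C(1+|\nabla f|)$. The last integral is therefore bounded by Lemma \ref{l:barrier}. Since $\T\ge a|\nabla f|^2(1+|\nabla f|^2)^{-1/2}$, at each point of this support either $\vartheta\T\ge2a^{-2}$ or $N\le a^{-K}$. It follows that
\begin{equation}\label{e:L1}
\int_MN(1+\Q+\T)\,dV+\int_{\partial M}N\,dA\le a^{-K}.
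\end{equation}

It remains to bound $N$. By Proposition \ref{p:second} and Young's inequality,
\[
N^{-1}\dv(NX_1)=D^{-1}\dv(DX_1)+\E\ge-C(\Q+\T)-Ca^{-2}.
\]
Together with \eqref{e:flux}, this allows us to fix $\tau\in(0,\frac12)$, \emph{independent of $a$}, such that $Y=X+\tau X_1$ satisfies
\begin{equation}\label{e:Y}
N^{-1}\dv(NY)\ge\tfrac\vartheta2\Q-Ca^{-2},\qquad\langle Y,\nu\rangle\le-\tfrac\delta2+2a^{-2}\p(\psi).
\end{equation}
Put $b=(1+\tau)a$ and
\[
U=\varphi\left(b+(b+\tau)(D^2-1)\right)^{\frac1{2(b+\tau)}}.
\]
Then $\nabla\log U=\nabla\psi+(b+\tau w^2)^{-1}\nabla\log D$, and hence
\[
Y=A\left((b+\tau w^2)\nabla\log U-k(v)\right),\qquad a^KN\le U\le\varphi D^{1/\tau}.
\]
In particular $\langle Y,\nabla\log U\rangle\ge-C/a$. Also $|\bar\nabla\log U|\le a^{-K}(1+\Q)^{1/2}$ by \eqref{e:Q2}.

For $q\ge0$ let $I(q)=\int_M\varphi U^qd\bar V$. Multiply \eqref{e:Y} by $NU^q$ and integrate by parts. Since $N$ and $U$ are at most $a^{-K}$ at boundary points where $\p(\psi)\neq0$, we obtain
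\[
\int_M\varphi U^q\Q\,d\bar V+\int_{\partial M}NU^qdA\le a^{-K}(1+q)I(q)+a^{-K(1+q)}.
\]
Now apply Lemma \ref{l:sob} to $\zeta=\varphi U^q$. As $\varphi\ge1$, this gives
\begin{equation}\label{e:moser}
I(n^*q)^{1/n^*}\le\|\varphi U^q\|_{L^{n^*}(\bar g)}\le a^{-K}(1+q)^2\max\{I(q),a^{-Kq}\}.
\end{equation}
The case $q=0$ and \eqref{e:L1} yield $\int\varphi^{n^*}d\bar V\le a^{-K}$. Since $N\T=a(D^2-1)$, \eqref{e:L1} also yields $\int D\,d\bar V\le a^{-K}$. Choose $q_0>0$ with $(1+q_0)/n^*+q_0/\tau\le1$. Then $\varphi U^{q_0}\le\varphi^{n^*}+D$, so that $I(q_0)\le a^{-K}$. Iterating \eqref{e:moser} with $q=q_0(n^*)^j$ gives $\sup U\le a^{-K}$, and thus $N\le a^{-K}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exist}]
Fix a small $a$, and work in $C^{2,1/2}(M)\times C^{1,1/2}(M)$. Given $(f,Z)$ and $\lambda\in[0,1]$, compute all quantities in \eqref{e:system} from $(f,Z)$ and the data $(\lambda k,\lambda F_0)$. Let $\mathcal R$ and $\mathcal R_\partial$ be the right sides of the divergence equation and of its boundary condition. Define $(\tilde f,\tilde Z)$ by the uniquely solvable linear problems
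\begin{align*}
&\Tr_A(\varphi D^{-1}\nabla^2\tilde f-\lambda k)=a\tilde f,&&a\tilde f=\lambda F_0\ \text{ on }\partial M,\\
&N^{-1}\dv(N\tilde X)=\mathcal R+\tilde Z-Z,&&\langle\tilde X,\nu\rangle=\mathcal R_\partial\ \text{ on }\partial M,
\end{align*}
where $\tilde X=A(\nabla\tilde Z-\lambda k(v))$. By Schauder theory \cite{GT}, this is a smooth map into $C^{3,1/2}\times C^{2,1/2}$, so it defines a compact homotopy. Its fixed points are smooth solutions, and they form a bounded set by Proposition \ref{p:reg} below.

When $\lambda=0$, the maximum principle gives $f=0$. It then gives $\psi=\psi_*$, where $\psi_*$ is the constant with $\p(\psi_*)=a^2\delta$. The linearized problem at this solution is
\[
\varphi\Delta\dot f=a\dot f,\quad a\Delta\dot\psi=-a^{-2}\p'(\psi_*)\dot\psi\ \text{ in }M,\qquad\dot f=0,\quad a\partial_\nu\dot\psi=a^{-2}\p'(\psi_*)\dot\psi\ \text{ on }\partial M.
\]
It has only the trivial solution, because $\p'(\psi_*)<0$. The Leray-Schauder degree is therefore $\pm1$, and there is a solution for $\lambda=1$.

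To prove \eqref{e:cacc}, put $L=K\log(1/a)\ge\sup\psi$. By \eqref{e:system}, \eqref{e:Q2}, \eqref{e:second}, and \eqref{e:flux},
\[
D^{-1}\dv(DX_1)\le Ca^{-1/2}(1+\Q),\qquad\langle X_1,\nu\rangle\ge-C.
\]
Multiply the first inequality by $(L-\psi)\zeta^2$ and integrate with respect to $d\bar V$. Since $\langle X_1,\nabla\psi\rangle=\E$ and $|\langle X_1,\nabla\zeta\rangle|\le\sqrt{2\E}\,|\bar\nabla\zeta|$, we find
\[
\int_M\E\zeta^2d\bar V\le CL^2\int_M|\bar\nabla\zeta|^2d\bar V+CLa^{-1/2}\int_M(1+\Q)\zeta^2d\bar V+CL\int_{\partial M}D\zeta^2dA.
\]
Multiplying by $a$ and using \eqref{e:Q2} completes the proof.
\end{proof}

\section{Regularity}

In this section $a$ is fixed, and constants may depend on it. By Proposition \ref{p:upper} the pair $\Xi=(\nabla f,Z)$ is bounded, so the equations are uniformly elliptic. The remaining difficulty is that $\Q$ is quadratic in $\nabla\Xi$. We exploit its sign, in the spirit of \cite{HW}, to prove a Liouville theorem.

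\begin{lemma}\label{l:liouville}
Let $\Xi=(\nabla f,Z)$ be bounded and Lipschitz on $\mathbb R^n$. Suppose that, with the Euclidean metric and $k=0$,
\begin{equation}\label{e:limit}
\Tr_A\nabla^2f=0\ \text{ a.e.},\qquad\dv(NA\nabla Z)=\vartheta N\Q\ \text{ weakly}.
\end{equation}
Then $\Xi$ is constant.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Q}, $\Q$ is comparable to $|\nabla\Xi|^2$. Let $\mathbb B_R$ be the ball of radius $R$ about the origin, and let $\mathsf e(R)$ be the mean square oscillation of $\Xi$ on $\mathbb B_R$.

We first show that $\mathsf e(R)\to0$ as $R\to\infty$. Let $G_R$ be the Dirichlet Green's function of $-\dv(NA\nabla\,\cdot\,)$ on $\mathbb B_R$ with pole at the origin. Comparing $Z$ with the solution of the homogeneous equation having the same boundary values gives $\int G_R\,\vartheta N\Q\le\operatorname{osc}Z$. By \cite{LSW}, $G_R\ge C^{-1}|x|^{2-n}$ on $\mathbb B_{R/2}$. Hence $\int_{\mathbb R^n}|x|^{2-n}|\nabla\Xi|^2<\infty$. It follows that $R^{2-n}\int_{\mathbb B_R}|\nabla\Xi|^2\to0$, and the Poincar\'e inequality gives the claim.

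Next we prove that
\begin{equation}\label{e:cac2}
\int_{\mathbb B_{R/2}}|\nabla\Xi|^2\le CR^{n-2}\mathsf e(R).
\end{equation}
Let $(c,c')$ be the mean of $\Xi$ on $\mathbb B_R$, and let $\xi$ be a cutoff function. The first equation says that $\Delta f=(1-\chi)f_{ee}$. Therefore, weakly,
\[
\dv\left(\pi_{\nabla^2f}(\nabla f-c)\right)=|\nabla^2f|^2-(\Delta f)^2\ge\chi|\nabla^2f|^2.
\]
Testing with $\xi^2$ bounds $\int\xi^2|\nabla^2f|^2$ by the right side of \eqref{e:cac2}. Testing the second equation with $\xi^2\sinh(\Lambda(Z-c'))$, for a large constant $\Lambda$, then gives the same bound for $\int\xi^2|\nabla Z|^2$.

Finally, we claim that there are $\varepsilon_0>0$ and $r_0\in(0,\frac14)$ such that $\mathsf e(R)\le\varepsilon_0$ implies $\mathsf e(r_0R)\le\frac12\mathsf e(R)$. If not, rescaling gives solutions $\Xi_j$ with a common sup bound and $\mathsf e_j(1)\to0$ that violate the conclusion. Subtract their means and divide by $\mathsf e_j(1)^{1/2}$. By \eqref{e:cac2}, a subsequence converges weakly in $H^1(\mathbb B_{1/2})$ and strongly in $L^2(\mathbb B_{1/2})$. The coefficients converge boundedly in measure to constants, and the normalized quadratic term has $L^1$ norm $O(\mathsf e_j(1)^{1/2})$. Each component of the limit thus solves a constant coefficient elliptic equation. Its mean square oscillation on $\mathbb B_{r_0}$ is at most $Cr_0^2$, which is a contradiction once $Cr_0^2<\frac12$.

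For any $r>0$ and all large $j$ we now have $\mathsf e(r)\le2^{-j}\mathsf e(r_0^{-j}r)$. Hence $\mathsf e(r)=0$.
\end{proof}

\begin{proposition}\label{p:reg}
For fixed small $a$, the smooth solutions of \eqref{e:system} with data $(\lambda k,\lambda F_0)$, $0\le\lambda\le1$, are bounded in $C^{2,1/2}\times C^{1,1/2}$.
\end{proposition}

\begin{proof}
Suppose that $|\nabla^2f|+|\nabla Z|$ is bounded. Then the coefficients of the first equation are Lipschitz, and $f$ is bounded in $C^{2,1/2}$. The second equation has Lipschitz coefficients, bounded right side, and Lipschitz conormal data, so $Z$ is bounded in $C^{1,1/2}$.

Suppose instead that $\max(|\nabla^2f_j|+|\nabla Z_j|)=r_j^{-1}\to\infty$, with the maximum attained at $x_j$. In normal or Fermi coordinates consider $r_j^{-1}(f_j(x_j+r_jx)-f_j(x_j))$ and $Z_j(x_j+r_jx)$. The estimates just mentioned apply locally to these functions. A subsequence converges in $C^2_{loc}\times C^1_{loc}$ to a solution of \eqref{e:limit} on $\mathbb R^n$ or on a half-space, with $\Xi$ bounded, Lipschitz, and nonconstant. In the half-space case $f$ is constant on the boundary, say zero. The normal is then an eigenvector of $A$ there, so $\partial_\nu Z=0$. Reflecting $f$ oddly and $Z$ evenly produces a solution on $\mathbb R^n$. This contradicts Lemma \ref{l:liouville}.
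\end{proof}

\section{Construction of the Fill-in}

We prove Theorems \ref{t:main} and \ref{t:shield} together. All choices in Section \ref{s:prep} are made before $a$.

\subsection{Preparing the boundary}\label{s:prep}
We first set aside a collar of $\Sigma$. Write $g=ds^2+\gamma_s$ for $-s_0\le s\le0$, where $\Sigma=\{s=0\}$, and let $H_s$ be the mean curvature of the leaves. Choose $\varepsilon>0$, and then $s_0$ small, so that every leaf is untrapped with $|\vec H|>h+2\varepsilon$. Following \cite{Bartnik}, put
\[
h_s=h-\varepsilon s/s_0,\qquad u=H_s/h_s>1,\qquad g_C=u^2ds^2+\gamma_s .
\]
The leaves have mean curvature $h_s$ in $g_C$, and
\[
R_{g_C}=R_{\gamma_s}-2u^{-1}\Delta_{\gamma_s}u-\tfrac14u^{-2}|\partial_s\gamma_s|^2-h_s^2-2u^{-1}\partial_sh_s=\frac{2\varepsilon}{us_0}+O(1).
\]
Fix $s_0$ so small that $R_{g_C}>2\sigma+1$. Let $\Sigma_0=\{s=-s_0\}$, and let $\Omega_0$ be the closure of the complement of the collar.

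Next extend $(g,k,\sigma)$ smoothly past $\Gamma$. Near a component with $\theta_+<0$, let $r$ be the signed distance, positive in $\Omega$. There are $\kappa,r_1>0$ such that the leaves with $|r|\le r_1$ have $\theta_+\le-4\kappa$. Multiply $g$ near $r=-r_1$ by a nonincreasing function of $r$ that is uniformly close to $1$ and very steep at $r=-r_1$. The leaves then satisfy $\theta_+\le-3\kappa$, and the last leaf has $H>|P|+3\kappa$ with respect to $-\partial_r$. Treat the components with $\theta_-<0$ in the same way. Let $M$ be the union of $\Omega_0$ with the extensions $\{-r_1\le r\le0\}$, so that $\partial M=\Sigma_0\sqcup\Gamma^*$. Set $F_0=0$ on $\Sigma_0$, and $F_0=\pm2\kappa$ on the components of $\Gamma^*$ that come from $\theta_\pm<0$.

Choose $\delta\in(0,\frac1{10})$ so that $\mu-|J|\ge\sigma+5\delta$ on $\Omega$, $H>|P|+|F_0|+2\delta$ on $\partial M$, and $(H-2\delta)^2-P^2\ge(h+\varepsilon)^2$ on $\Sigma_0$. Let $(f,\psi)$ be the solution given by Theorem \ref{t:exist}, and set
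\[
\rho=|f|,\qquad\rho_1=a^{-1/2}.
\]
Note that $|\bar\nabla f|=w/\varphi\le1$, $|\nabla f|\le a^{-K}$, and $g\le\bar g\le a^{-K}g$.

\begin{lemma}\label{l:long}
We have $\rho\ge\kappa/a$ on $\Gamma$ and on the extensions.
\end{lemma}

\begin{proof}
The first equation of \eqref{e:system} is invariant under $(f,k)\mapsto(-f,-k)$, so we may consider a component with $\theta_+<0$. Take $\Theta(r)$ with $\Theta'<0$, $\Theta(-r_1)=2\kappa$, $\Theta(0)=\kappa$, and $\Theta(r_1)<-C$, where $C$ bounds $|af|$. A negative minimum of $af-\Theta$ would be interior. There Lemma \ref{l:barrier} gives $af\ge3\kappa-Ca^2>\Theta$, a contradiction.
\end{proof}

Hence $\{\rho\le\rho_1\}\subset\Omega_0\setminus\Gamma$, and $|af|\le\sqrt a$ on this set. By Proposition \ref{p:identity} and \eqref{e:system},
\begin{equation}\label{e:Rlower}
\bar R-2a\bar\Delta\psi\ge2\sigma_a+7\delta+(1-2\vartheta)\Q
\end{equation}
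holds on $\{\rho\le\rho_1\}$ with $\sigma_a=\sigma$. For Theorem \ref{t:main} this is our choice of $\sigma_a$. For Theorem \ref{t:shield} we instead let $\sigma_a\leq\sigma$ be smooth, bounded independently of $a$, equal to $\sigma$ on the collar and on $\{\rho\le\rho_1/2\}$, and so negative on $\{\rho\geq\rho_1\}$ that \eqref{e:Rlower} holds on all of $M$.

On $\partial M$ we have $D=(1-v_\nu^2)^{-1/2}$, and $D(H'-v_\nu P)\ge\sqrt{H'^2-P^2}$ whenever $H'>|P|$. Thus \eqref{e:barH} gives
\begin{equation}\label{e:Hlower}
\bar H+a\partial_{\bar\nu}\psi\ge h+\varepsilon+\delta D\ \text{ on }\Sigma_0,\qquad\bar H+a\partial_{\bar\nu}\psi\ge\delta\ \text{ on }\Gamma^*.
\end{equation}
Let $\xi=\xi(\rho)\in[0,1]$ be a fixed smooth cutoff, with $\xi=0$ for $\rho\le1$ and $\xi=1$ for $\rho\ge2$. Define
\[
t_1=\frac{a\xi\psi}{n-1},\qquad g_1=e^{2t_1}\bar g.
\]
By \eqref{e:bounds}, $0\le t_1\le Ca\log(1/a)$.

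\subsection{Cutting the neck}
For Theorem \ref{t:shield}, set $\Omega_1=M$ and $\Gamma_1=\Gamma^*$. For Theorem \ref{t:main} we use the following lemma. We refer to \cite{Maggi} for the existence and regularity of perimeter minimizers.

\begin{lemma}\label{l:cut}
Let $n\le7$. There is a smooth compact domain $\Omega_1\subset\{\rho<\rho_1\}$ with $\partial\Omega_1=\Sigma_0\sqcup\Gamma_1$, such that $\rho>\rho_1/4$ on $\Gamma_1$. With respect to $g_1$, the mean curvature of $\Gamma_1$ satisfies $|H_1|\le a^{1/4}$, and
\begin{equation}\label{e:trace}
\int_{\Gamma_1}|\zeta|\le C\int_{\Omega_1}(|\nabla\zeta|+|\zeta|)\qquad\text{for all }\zeta\in C^\infty(\Omega_1).
\end{equation}
\end{lemma}

\begin{proof}
Let $r$ be a power of $a$ with $r|\nabla f|\le\frac1{10}$. Let $O_0$ and $O_1$ be the $r$-neighborhoods, with respect to $g$, of $\{\rho\le1\}$ and $\{\rho\ge\rho_1\}$. Among sets $E\supset O_1$ disjoint from $O_0$, minimize the $g_1$-perimeter in the interior of $M$ with weight
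\[
\omega=\cosh\left(a^{1/4}(\rho-\rho_1/2)\right).
\]
By the coarea formula, some level set of $\rho$ with value within $1$ of $\rho_1/2$ has area at most $a^{-K}$. So the minimum is at most $a^{-K}$.

Suppose that a point $z$ in the support of the perimeter measure of $E$ has $|\rho(z)-\rho_1/2|\ge\rho_1/4$. The $g$-ball $\mathbb B(z,4r)$ does not meet $\partial M$, and $\omega\ge\exp(a^{-1/4}/5)$ on it. By the relative isoperimetric inequality, either $E$ or its complement has volume $O(a^j)$ in this ball for every $j$. The two cases are symmetric, so suppose that it is the complement. Then $\mathbb B(z,r)$ misses $O_0$, since otherwise $\mathbb B(z,4r)\setminus E$ would contain a ball of radius $r$. We may therefore compare $E$ with $E\cup\mathbb B(z,s)$ for $s\le r$. The weight varies by a bounded factor on the ball, and $g\le g_1\le a^{-K}g$. Hence $V(s)=|\mathbb B(z,s)\setminus E|_g>0$ satisfies $V^{\frac{n-1}n}\le a^{-K}V'$ a.e. This gives $V(r)\ge a^Kr^n$, a contradiction.

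Thus $\Gamma_1=\partial E$ avoids the obstacles. It is smooth, and $|H_1|\le|\nabla\log\omega|\le a^{1/4}$. Let $\Omega_1$ be the closure of $M\setminus E$. If $\eta\ge0$ is Lipschitz on $\Omega_1$ and vanishes where $\rho\le2$, compare $E$ with $E\cup\{\eta>s\}$ and integrate in $s$. This gives $\int_{\Gamma_1}\omega\eta\le\int_{\Omega_1}\omega|\nabla\eta|$. Taking $\eta$ to be $|\zeta|/\omega$ times a fixed cutoff function of $\rho$ proves \eqref{e:trace}.
\end{proof}

\subsection{A spectral inequality}
Let $\Omega_2$ be the union of $\Omega_1$ and the collar. We join the two metrics in a thin strip, as in the smoothing of corners \cite{Miao02}. Extend $f$ and $\psi$ smoothly past $\Sigma_0$. Let $\xi_\eta(s)$ be a fixed cutoff profile, rescaled so that it decreases from $1$ to $0$ inside the strip $-s_0<s<-s_0+\eta$. Define $g_2=g_1$ on $\Omega_1$, and on the collar define
\[
g_2=g+\xi_\eta\,\varphi^2df^2+(1-\xi_\eta)(u^2-1)\,ds^2.
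\]
For small $\eta$ this is a smooth metric with $g\le g_2\le a^{-K}g$, and it equals $g_C$ beyond the strip. Subscripts $1$ and $2$ on curvatures refer to $g_1$ and $g_2$. Put $\alpha=a^{1/6}$ and, using $g_2$,
\[
\mathcal B(\zeta)=\int_{\Omega_2}\left(2\alpha|\nabla\zeta|^2+(R_2-2\sigma_a-\delta)\zeta^2\right)+2\int_{\Gamma_1}(H_1-a^{1/4})\zeta^2.
\]

\begin{proposition}\label{p:spectral}
If $a$ is small, and $\eta$ is small depending on $a$, then $\mathcal B(1)\le a^{-K}$ and
\begin{equation}\label{e:spectral}
\mathcal B(\zeta)\ge\int_{\Omega_2}\left(\alpha|\nabla\zeta|^2+\delta\zeta^2\right)\ge a^K\|\zeta\|^2_{L^{2n^*}}\qquad\text{for all }\zeta\in H^1(\Omega_2).
\end{equation}
\end{proposition}

\begin{proof}
Take $\zeta$ smooth, and put $z=e^{(n-2)t_1/2}\zeta$ and $\psi'=(1-\xi)\psi$. The conformal change formula and an integration by parts give
\begin{align}\label{e:form}
\begin{split}
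\int_{\Omega_1}R_1\zeta^2dV_1+2\int_{\Sigma_0}H_1\zeta^2={}&\int_{\Omega_1}\left(\bar R-2a\bar\Delta\psi-(n-1)(n-2)|\bar\nabla t_1|^2\right)z^2d\bar V\\
&-4a\int_{\Omega_1}z\,\bar g(\bar\nabla\psi',\bar\nabla z)\,d\bar V+2\int_{\Sigma_0}(\bar H+a\partial_{\bar\nu}\psi)z^2.
\end{split}
\end{align}
By \eqref{e:Q2} and $a\sup\psi\to0$, we have $(n-1)(n-2)|\bar\nabla t_1|^2\le(1-\frac1n)\Q+\delta$. By \eqref{e:Rlower}, the first integrand on the right is therefore at least $(2\sigma_a+6\delta+\frac1{2n}\Q)z^2$.

The function $\psi'$ is supported in $\{\rho\le2\}$. Apply \eqref{e:cacc} to $z$ times a cutoff that is $1$ for $\rho\le2$ and $0$ for $\rho\ge3$, extended by zero outside $\Omega_1$. By the Cauchy-Schwarz inequality, the second term on the right of \eqref{e:form} is at least
\[
-Ca^{1/5}\left(\int_{\Omega_1}\left(|\bar\nabla z|^2+(1+\Q)z^2\right)d\bar V+\int_{\Sigma_0}Dz^2\right).
\]
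Moreover $|\bar\nabla z|^2d\bar V\le2|\nabla\zeta|^2_{g_1}dV_1+C(1+\Q)z^2d\bar V$. The terms containing $\Q$ and $D$ are absorbed by the previous paragraph and by \eqref{e:Hlower}.

On $\Gamma_1$ there are two cases. If $\Gamma_1=\Gamma^*$, then $H_1\ge a^{1/4}$ by \eqref{e:Hlower}. Otherwise $H_1-a^{1/4}\ge-2a^{1/4}$, and we apply \eqref{e:trace} to $\zeta^2$. In both cases, with respect to $g_1$,
\begin{equation}\label{e:inner}
\int_{\Omega_1}(R_1-2\sigma_a-2\delta)\zeta^2+2\int_{\Sigma_0}(H_1-h-\varepsilon)\zeta^2+2\int_{\Gamma_1}(H_1-a^{1/4})\zeta^2\ge-\alpha\int_{\Omega_1}|\nabla\zeta|^2.
\end{equation}

Now fix $a$ and let $\eta\to0$. Since $f=0$ on $\Sigma_0$, the metric $g_2$ on the strip has shift $O(\eta)$ and leaf metrics $\gamma_s+O(\eta^2)$. These bounds persist under tangential derivatives, and lose one factor of $\eta$ for each $s$-derivative. Let $H_2$ be the mean curvature of the leaves. It passes from $H_1$ to $h+\varepsilon+O(\eta)$, with $\partial_sH_2=O(\eta^{-1})$. The Gauss and Riccati equations give $R_2\,dV_2=(-2\partial_sH_2+O(1))\,ds\,dA_{\Sigma_0}$. Hence
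\[
\int_{\rm strip}(R_2-2\sigma_a-2\delta)\zeta^2dV_2=2\int_{\Sigma_0}(H_1-h-\varepsilon)\zeta^2+O(\eta^{1/2})\|\zeta\|^2_{H^1({\rm collar})}.
\]
Beyond the strip $R_2-2\sigma_a-2\delta>\delta$, so the error is absorbed for small $\eta$. With \eqref{e:inner}, this proves the first inequality in \eqref{e:spectral}.

For the second, extend $\zeta^2$ by zero across $\Gamma_1$ if we are in the case of Lemma \ref{l:cut}. Then apply the Sobolev inequality for BV functions in the fixed metric $g$, using \eqref{e:trace} and $g\le g_2\le a^{-K}g$.

Finally take $\zeta=1$ in \eqref{e:form}. Equations \eqref{e:identity}, \eqref{e:system}, and \eqref{e:barH} give $\bar R-2a\bar\Delta\psi\le\Q+2\T+Ca^{-2}$ in $M$, and $\bar H+a\partial_{\bar\nu}\psi\le Ca^{-2}D$ on $\partial M$. Also $H_1-a^{1/4}\le0$ on the hypersurface of Lemma \ref{l:cut}. Thus \eqref{e:bounds} yields $\mathcal B(1)\le a^{-K}$.
\end{proof}

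\subsection{The conformal change}
We now convert the spectral inequality into a pointwise one.

\begin{proposition}\label{p:conformal}
For small $a$ there is a smooth function $t>0$ on $\Omega_2$ such that $e^{2t}g_2$ has scalar curvature greater than $2\sigma_a$, and $\Gamma_1$ has positive outward mean curvature. Moreover, $t\to0$ uniformly on $\{-s_0/2\le s\le-s_0/4\}$ as $a\to0$.
\end{proposition}

\begin{proof}
Let $\Psi\ge0$ be smooth and nonincreasing, with $\Psi'=-1$ on $(-\infty,1]$ and $\Psi=0$ on $[2,\infty)$. For constants $\Lambda$ and $K_1$, minimize
\[
\mathcal F(y)=\mathcal B(y)+\Lambda\int_{\Omega_2}\Psi(y)+\Lambda\int_{\Gamma_1}\Psi(y)-a^{K_1}\int_{\Omega_2}|y|^{2+2/n}
\]
over $\{y\in H^1:\mathcal B(y)\le\mathcal B(2)+2\}$. By Proposition \ref{p:spectral}, we can fix $K_1$, independent of $a$ and $\Lambda$, so that the last term is at most $1$ in absolute value on this set. That term is subcritical, so a minimizer exists, and we may take $y\ge0$. Since $\mathcal F(y)\le\mathcal F(2)\le\mathcal B(2)$, we have $\mathcal B(y)\le\mathcal B(2)+1$. The constraint is therefore inactive, and $y$ is a classical solution of
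\begin{equation}\label{e:EL}
\begin{cases}
-2\alpha\Delta y+(R_2-2\sigma_a-\delta)y=-\frac\Lambda2\Psi'(y)+(1+\frac1n)a^{K_1}y^{1+2/n}&\text{in }\Omega_2,\\
2\alpha\partial_\nu y+2(H_1-a^{1/4})y=-\frac\Lambda2\Psi'(y)&\text{on }\Gamma_1,\\
\partial_\nu y=0&\text{on }\Sigma.
\end{cases}
\end{equation}
Take $\Lambda>2\sup|R_2-2\sigma_a-\delta|+4\sup|H_1-a^{1/4}|$. At a minimum point of $y$, either the point lies on $\Gamma_1$ and $\partial_\nu y\le0$, or else $\Delta y\ge0$. In each case \eqref{e:EL} forces $y>1$. In particular $y$ is smooth.

Set $t=\frac\alpha{n-1}\log y$. By \eqref{e:EL},
\[
e^{2t}R_{e^{2t}g_2}\ge R_2-2\alpha\frac{\Delta y}y\ge2\sigma_a+\delta+a^{K_1}y^{2/n},\qquad H_1+(n-1)\partial_\nu t\ge a^{1/4}\ \text{ on }\Gamma_1.
\]
Where $y\le a^{-2nK_1}$, the factor $e^{2t}$ tends uniformly to $1$. Elsewhere $a^{K_1}y^{2/n}\ge a^{-K_1}y^{1/n}\ge a^{-K_1}e^{2t}$. Since $\sigma_a$ is uniformly bounded, $R_{e^{2t}g_2}>2\sigma_a$ for small $a$.

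On $\{s\ge-3s_0/4\}$ the metric is the fixed metric $g_C$, and $R_2-2\sigma_a-\delta>0$. Hence $-\Delta(y-2)_+\le Vy$ there, where $V=a^{K_1}\alpha^{-1}y^{2/n}$. We have $\|y\|_{L^2}\le a^{-K}$ with $K$ independent of $K_1$, so we may assume that $K_1$ was chosen to make $\|V\|_{L^n}\le1$. The local boundedness theorem \cite{GT} then gives $y\le a^{-K}$ on $\{-s_0/2\le s\le-s_0/4\}$. Thus $t\le C\alpha\log(1/a)$ on this set.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:shield}]
Choose a smooth function $t_0(s)\ge0$, independent of $a$, that is a positive constant near $s=-s_0/2$ and vanishes near $s=-s_0/4$. Take it so small in $C^2$ that $R_{e^{2t_0}g_C}>2\sigma$. For small $a$ we have $t<t_0$ near $s=-s_0/2$, while $t>t_0=0$ near $s=-s_0/4$.

Between these leaves, let $\hat t=\mathfrak m(t,t_0)$, where $\mathfrak m$ is a regularized minimum. That is, $\mathfrak m$ is smooth and concave, has nonnegative partial derivatives with sum $1$, and equals the minimum outside a thin neighborhood of the diagonal. The expression
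\[
R_{g_C}-2(n-1)\Delta\hat t-(n-1)(n-2)|\nabla\hat t|^2
\]
is at least a convex combination of its values for $t$ and $t_0$. If the neighborhood is thin enough, it therefore exceeds $2\sigma e^{2\hat t}$, and also $\hat t\ge0$. Extend $\hat t$ by $t$ on the inner side and by $0$ on the outer side. The metric $\hat g=e^{2\hat t}g_2$ satisfies $\hat g\ge g$ and $R_{\hat g}>2\sigma_a$. It equals $g_C$ near $\Sigma$, so it has boundary data $(\gamma,h)$.

For Theorem \ref{t:shield}, restrict $\hat g$ to $\Omega$. Since $\hat g\ge\bar g$ on $\Omega_0$, the $\ell$-neighborhood of $\Sigma$ lies in the union of the collar and $\{\rho\le\ell\}$. When $\rho_1>2\ell$, this set misses $\Gamma$ and $\sigma_a=\sigma$ on it.

For Theorem \ref{t:main}, both $\Sigma$ and $\Gamma_1$ are strictly mean convex in $(\Omega_2,\hat g)$. Minimizing area among hypersurfaces that separate them gives a smooth minimal hypersurface in the interior, which is empty if $\Gamma_1=\emptyset$. Cut along it, and let $\Omega'$ be the union of the components that meet $\Sigma$.
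\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:fill} and \ref{c:dS}]
Let $(\Omega,g,k)$ be admissible with $\mu-|J|\ge\sigma$, where $\sigma\geq0$ is constant. Take $\Lambda>\sup|k|$ and solve
\[
-\Delta y=\Lambda\sqrt{1+|\nabla y|^2}\ \text{ in }\Omega,\qquad y=0\ \text{ on }\Sigma,\qquad\partial_\nu y=1\ \text{ on }\Gamma.
\]
A solution exists by the Leray-Schauder theorem, since a normalized unbounded sequence would converge to a nonzero solution of $-\Delta y=\lambda\Lambda|\nabla y|$ with homogeneous boundary data, contrary to the maximum principle. Also $y\ge0$. With $u=1+\varepsilon y$, the data $(u^{\frac4{n-2}}g,u^{\frac2{n-2}}k)$ have densities satisfying
\[
u^{\frac4{n-2}}(\mu_\varepsilon-|J_\varepsilon|)\ge\mu-|J|+\tfrac{2(n-1)}{n-2}u^{-1}\left(-\Delta u-|k||\nabla u|\right)>\sigma.
\]
For small $\varepsilon>0$ they are strictly admissible. They induce $\gamma$ on $\Sigma$, and $|\vec H|$ changes by $O(\varepsilon)$. Hence for any $0<h<|\vec H|$, Theorem \ref{t:main} gives a metric $\hat g\ge g$ with boundary data $(\gamma,h)$ and $R_{\hat g}>2\sigma(1-C\varepsilon)$.

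Take $\sigma=0$. A hypersurface separating $\Sigma$ from $\Gamma'$ also separates $\Sigma$ from $\Gamma$, and its area does not decrease on passing from $g$ to $\hat g$. This proves Corollary \ref{c:fill}(i). For time-symmetric data, a Riemannian fill-in is a DEC fill-in. The two thresholds therefore agree, and for $\lambda'<\lambda$,
\[
m_{\rm Riem}(\gamma,\lambda|\vec H|)\le m_{\rm DEC}(\gamma,\lambda\vec H,\beta)\le m_{\rm Riem}(\gamma,\lambda'|\vec H|).
\]
The left side is thus monotone in $\lambda$, and equality holds at its points of continuity. This proves (ii).

Clearly $r_{\rm DEC}\le r_{\rm Riem}$. Conversely, suppose that a round sphere of radius $r$ with $|\vec H|>H_r$ bounds admissible data with $\mu-|J|\geq\sigma=n(n-1)/2$. Fix $h$ with $H_r<h<|\vec H|$. The metric $(1-C\varepsilon)\hat g$ has $R>n(n-1)$ and a round boundary of radius $r'<r$. For small $\varepsilon$ its mean curvature exceeds $H_{r'}$. Hence $r_{\rm Riem}\le r$, and Corollary \ref{c:dS} follows.
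\end{proof}

\begin{thebibliography}{99}
\bibitem{Baer} C. B\"ar, \emph{Upper bound for the total mean curvature of spin fill-ins}, arXiv:2601.06713.
\bibitem{Bartnik} R. Bartnik, \emph{Quasi-spherical metrics and prescribed scalar curvature}, J. Differential Geom. \textbf{37} (1993), 31--71.
\bibitem{Bray} H. Bray, \emph{Proof of the Riemannian Penrose inequality using the positive mass theorem}, J. Differential Geom. \textbf{59} (2001), 177--267.
\bibitem{BK} H. Bray and M. Khuri, \emph{P.D.E.'s which imply the Penrose conjecture}, Asian J. Math. \textbf{15} (2011), 557--610.
\bibitem{Brendle} S. Brendle, \emph{The isoperimetric inequality for a minimal submanifold in Euclidean space}, J. Amer. Math. Soc. \textbf{34} (2021), 595--603.
\bibitem{BMN} S. Brendle, F. Marques, and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. \textbf{185} (2011), 175--197.
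\bibitem{Chow} T.-K. A. Chow, \emph{Sharp fill-in inequalities and rigidity for spin initial data sets}, arXiv:2611.19617.
\bibitem{EKM} A. Ellithy, V. Kakkat, and S. McCormick, \emph{DEC fill-ins, the Bartnik--Bray inner mass, and positive mass theorems with untrapped boundary}, arXiv:2611.33076.
\bibitem{FHH} G. Frenck, B. Hanke, and S. Hirsch, \emph{Surgery and total mean curvature}, arXiv:2601.10617.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.
\bibitem{Gromov} M. Gromov, \emph{Four lectures on scalar curvature}, arXiv:1908.10612.
\bibitem{HW} S. Hildebrandt and K.-O. Widman, \emph{Some regularity results for quasilinear elliptic systems of second order}, Math. Z. \textbf{142} (1975), 67--86.
\bibitem{IMP} J. Isenberg, R. Mazzeo, and D. Pollack, \emph{On the topology of vacuum spacetimes}, Ann. Henri Poincar\'e \textbf{4} (2003), 369--383.
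\bibitem{Jauregui} J. Jauregui, \emph{Fill-ins of nonnegative scalar curvature, static metrics, and quasi-local mass}, Pacific J. Math. \textbf{261} (2013), 417--444.
\bibitem{KKL} D. Kazaras, M. Khuri, and M. Lin, \emph{The positive mass theorem for creased initial data}, arXiv:2508.17585.
\bibitem{LLU} D. Lee, M. Lesourd, and R. Unger, \emph{Noncompact fill-ins of Bartnik data}, arXiv:2211.06280.
\bibitem{LSW} W. Littman, G. Stampacchia, and H. Weinberger, \emph{Regular points for elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa \textbf{17} (1963), 43--77.
\bibitem{LY} C.-C. M. Liu and S.-T. Yau, \emph{Positivity of quasi-local mass II}, J. Amer. Math. Soc. \textbf{19} (2006), 181--204.
\bibitem{Maggi} F. Maggi, \emph{Sets of Finite Perimeter and Geometric Variational Problems}, Cambridge Univ. Press, 2012.
\bibitem{MM} C. Mantoulidis and P. Miao, \emph{Total mean curvature, scalar curvature, and a variational analog of Brown-York mass}, Comm. Math. Phys. \textbf{352} (2017), 703--718.
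\bibitem{Miao02} P. Miao, \emph{Positive mass theorem on manifolds admitting corners along a hypersurface}, Adv. Theor. Math. Phys. \textbf{6} (2002), 1163--1182.
\bibitem{Miao21} P. Miao, \emph{Nonexistence of NNSC fill-ins with large mean curvature}, arXiv:2009.04976.
\bibitem{MS} J. Michael and L. Simon, \emph{Sobolev and mean-value inequalities on generalized submanifolds of $\mathbb R^n$}, Comm. Pure Appl. Math. \textbf{26} (1973), 361--379.
\bibitem{OAI1} OpenAI, \emph{The spacetime Penrose inequality and enclosing area}, preprint (2026), github.com/openai/math.
\bibitem{OAI2} OpenAI, \emph{Boundary graph deformations for the spacetime Penrose inequality}, preprint (2026), github.com/openai/math.
\bibitem{Raulot22} S. Raulot, \emph{Nonexistence of DEC spin fill-ins}, arXiv:2204.02146.
\bibitem{Raulot26} S. Raulot, \emph{Dirac eigenvalues and spacetime mean curvature estimates for DEC spin fill-ins}, arXiv:2609.08720.
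\bibitem{SY} R. Schoen and S.-T. Yau, \emph{Proof of the positive mass theorem II}, Comm. Math. Phys. \textbf{79} (1981), 231--260.
\bibitem{ShiTam} Y. Shi and L.-F. Tam, \emph{Positive mass theorem and the boundary behaviors of compact manifolds with nonnegative scalar curvature}, J. Differential Geom. \textbf{62} (2002), 79--125.
\bibitem{SWW} Y. Shi, W. Wang, and G. Wei, \emph{Total mean curvature of the boundary and nonnegative scalar curvature fill-ins}, J. Reine Angew. Math. \textbf{784} (2022), 215--250.
\bibitem{Tsang} T.-Y. Tsang, \emph{On a spacetime positive mass theorem with corners}, arXiv:2109.11070.
\end{thebibliography}

\end{document}
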